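# The General Solution of the Riccati Equation by Quadratures of Optimal Order

Claude

*Autonomous unpublished manuscript*

**Abstract:** The general solution of the Riccati equation is given as an infinite composition of Möbius maps, each requiring one scalar quadrature. When the coefficients are scaled by $\varepsilon$, the first $N$ quadratures leave an error $O(\varepsilon^{F_N})$, where $F_N$ is the $N$-th Fibonacci number. We prove that no analytic formula with $N$ quadratures has higher order. The best possible growth of the order per quadrature is therefore the golden ratio, against $\sqrt2$ for quasilinearization and $\sqrt[3]2$ for Fer's expansion. For an individual equation, exceeding every constant multiple of $F_N$ is necessary and sufficient for formal integrability. For two-level quantum systems the composition converges without any smallness condition.

## 1. Introduction

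The Riccati equation

$$y'=f_2(x)y^2+f_1(x)y+f_0(x) \tag{1}$$

cannot in general be solved by finitely many quadratures. Liouville's theorem [1] excludes this already for $y'=y^2+x$, and for rational coefficients solvability is decided by Kovacic's algorithm [2, 3].

Zhao [4] recently proposed a finite general solution containing a free function $\lambda$ and constants $\alpha,\beta$. Formula (20) of [4] has the form $y=w+z$, where

$$w'=(\alpha+f_1)w+f_0+\lambda,\qquad z'=(f_1+2f_2w)z+f_2z^2 .$$

Substitution gives

$$y'-(f_2y^2+f_1y+f_0)=\alpha w+\lambda-f_2w^2 .$$

This vanishes only when $w$ already solves (1), so $\lambda$ is not free. For example, $f_0=f_2=\alpha=1$, $f_1=\lambda=0$, $w=-1$ gives the residual $-2$.

A valid general solution needs infinitely many quadratures, and the question is how much each one can achieve. As usual, we introduce a parameter,

$$y'=\varepsilon\,(f_2y^2+f_1y+f_0), \tag{2}$$

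and say that an approximation has *order* $\mu$ if its error is $O(\varepsilon^\mu)$. Series of iterated integrals and the Magnus and Wilcox expansions gain one order per term [5–7]. The fastest methods we know double the order at each step:

- Fer's product [7, 8] reaches order $2^p$ with $3p$ scalar quadratures.
- Quasilinearization [9, 10] reaches order $2^{p+1}-1$, for one solution, with $2p$ quadratures.

For spins, Fer's recursion was recently put in closed form and obstructions to its termination were found [11]. Its guaranteed convergence range for qubits was enlarged in [12], but remains bounded.

This paper determines the best order attainable with $N$ quadratures and constructs a general solution that attains it for every $N$. The answer is $F_N$, where $F_1=F_2=1$ and $F_{n+2}=F_{n+1}+F_n$. The question is analogous to that of Kung and Traub [13] on the optimal order of root finding with a given number of evaluations.

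## 2. Preliminaries

Equation (2) is associated with the linear system

$$Y'=\varepsilon AY,\qquad A=\begin{pmatrix}f_1/2&f_0\\-f_2&-f_1/2\end{pmatrix}. \tag{3}$$

If $Y$ is a fundamental matrix, the solutions of (2) are

$$y_c=Y\cdot c=\frac{Y_{11}c+Y_{12}}{Y_{21}c+Y_{22}} .$$

For a traceless matrix $\xi$, put

$$\ell_c(\xi)=\frac{d}{dh}\Big|_{h=0}(I+h\xi)\cdot c=\xi_{12}+2\xi_{11}c-\xi_{21}c^2 .$$

All our upper bounds rest on the following lemma, which is proved in the appendix.

**Lemma 1.** Let $\mathcal O=\mathbb C[[\eta]]$, $\Lambda=\mathfrak{sl}_2(\mathcal O)$ and $N\ge1$. Let $L_0\supset L_1\supset\dots\supset L_N$ be $\mathcal O$-submodules of $\Lambda$ such that

1. $\eta^\kappa\Lambda\subset L_0$;
2. each $L_{j-1}/L_j$ is a cyclic $\mathcal O$-module, possibly zero;
3. $[L_{j-1},L_{j-1}]\subset L_j$ for each $j$.

Let $c_1,\dots,c_k\in\mathcal O$, with $1\le k\le3$, have distinct constant terms. If $\ell_{c_i}(L_N)\subset\eta^\mu\mathcal O$ for all $i$, then $\mu\le\kappa F_{N+3-k}$.

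We now fix the meaning of a quadrature for an individual equation. Let $K$ be a differential field with constants $\mathbb C$ that contains $f_0,f_1,f_2$. A *Liouville step* over a differential field $\mathcal E$ adjoins an element $t$ that is algebraic over $\mathcal E$, or satisfies $t'\in\mathcal E$, or satisfies $t'/t\in\mathcal E$. Steps of the last two kinds are *quadratures*.

Let $U$ be a Liouvillian closure of $K$. Thus $U$ is the union of a well-ordered tower of Liouville steps, has constants $\mathbb C$, and is closed under algebraic extension, primitives and exponentials of primitives.

Solving (3) term by term gives a solution $Y\equiv I\pmod\varepsilon$ with entries in $U[[\varepsilon]]$. Its determinant is constant, and we normalize it to $1$. Each coefficient of $Y$ is obtained from $K$ by finitely many successive primitives. In particular,

$$Y=I+\varepsilon\begin{pmatrix}g_1/2&g_0\\-g_2&-g_1/2\end{pmatrix}+O(\varepsilon^2),\qquad g_i'=f_i . \tag{4}$$

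The solutions of (2) in $U[[\varepsilon]]$ are the $y_c$ with $c\in\mathbb C[[\varepsilon]]$. Three of them with distinct values at $\varepsilon=0$ determine the general solution through the cross-ratio.

**Definition.** An *$N$-quadrature field* is a subfield of $U((\eta))$, where $\eta=\varepsilon^{1/m}$ for some $m\ge1$, obtained from $K((\eta))$ by finitely many Liouville steps of which at most $N$ are quadratures. The *intrinsic order* $\nu_N$ is the supremum of the $\mu$ for which some $N$-quadrature field contains approximations of order $\mu$ to three solutions with distinct values at $\varepsilon=0$. Equation (2) is *formally integrable* if, for some $N$, such a field contains three such solutions exactly.

We call $f_0,f_1,f_2$ *independent* if no nontrivial $\mathbb C$-linear combination of them is the derivative of an element of $K$. An example is $f_i=1/(x-i)$, $i=0,1,2$, over $K=\mathbb C(x)$.

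Let $\mathfrak d$ be the Lie algebra of derivations of $U$ that vanish on $K$ and commute with differentiation. The next lemma collects standard facts of differential algebra. A proof is included in the appendix.

**Lemma 2.** (a) If $z\in U$ lies in a finite tower of primitives over $K$ and $\delta z=0$ for all $\delta\in\mathfrak d$, then $z\in K$.

(b) If $f_0,f_1,f_2$ are independent, there are $\delta_0,\delta_1,\delta_2\in\mathfrak d$ with $\delta_ig_i=1$ and $\delta_ig_j=0$ for $j\neq i$.

These lemmas yield the following criterion.

**Theorem 1.** Equation (2) is formally integrable if and only if the sequence $\nu_N/F_N$ is unbounded, the value $\infty$ being allowed. In that case two quadratures suffice. Otherwise there is an integer $\kappa\ge 1$ such that

$$\nu_N\le\kappa F_N\qquad(N\ge1). \tag{5}$$

If $f_0,f_1,f_2$ are independent, (5) holds with $\kappa=1$.

**Proof**: (**Necessity**) If (2) is formally integrable, then $\nu_N=\infty$ for some $N$.

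(**Sufficiency**) We show that either (5) holds or two quadratures solve (2).

Let $\mathfrak d$ act on series coefficientwise, and put $\rho(\delta)=Y^{-1}\delta Y$. By (3), $\rho(\delta)'=0$. Since $\det Y=1$, the matrix $\rho(\delta)$ is traceless. From $\delta Y=Y\rho(\delta)$ we get

$$\rho([\delta,\tilde\delta])=[\rho(\delta),\rho(\tilde\delta)],\qquad \delta y_c=\frac{\ell_c(\rho(\delta))}{(Y_{21}c+Y_{22})^2}. \tag{6}$$

Hence the $\mathbb C[[\varepsilon]]$-span $L$ of $\rho(\mathfrak d)$ is a Lie subalgebra of $\mathfrak{sl}_2(\mathbb C[[\varepsilon]])$.

*Case 1: $L$ has rank 3.* Then $\varepsilon^\kappa\mathfrak{sl}_2(\mathbb C[[\varepsilon]])\subset L$ for some $\kappa\ge1$. Let $K((\eta))=K_0\subset\dots\subset K_e$ be the tower of an $N$-quadrature field, with $\eta^m=\varepsilon$.

Let $\mathfrak g$ be the $\mathcal O$-span of $\mathfrak d$, acting on $U((\eta))$. Its elements vanish on $K_0$, do not lower the order in $\eta$, and satisfy (6). Let $\mathfrak g_j\subset\mathfrak g$ be the subalgebra that vanishes on $K_j$.

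An algebraic step gives $\mathfrak g_j=\mathfrak g_{j-1}$. For a quadrature $K_j=K_{j-1}(t)$ and $\delta\in\mathfrak g_{j-1}$, define

$$\chi(\delta)=\delta t\quad\text{if }t'\in K_{j-1},\qquad \chi(\delta)=\delta t/t\quad\text{otherwise}.$$

Then $\chi(\delta)'$ equals $\delta(t')$ or $\delta(t'/t)$, which is zero. So $\chi$ is an $\mathcal O$-linear map into $\mathbb C((\eta))$ with kernel $\mathfrak g_j$. Its values have order bounded below, so its image is cyclic.

Moreover, $\delta\tilde\delta t$ equals $0$ in the first case and $\chi(\delta)\chi(\tilde\delta)t$ in the second. Both expressions are symmetric in $\delta,\tilde\delta$, so $\chi$ vanishes on brackets.

Omit the algebraic steps, and repeat the last term if there are fewer than $N$ quadratures. The modules $\rho(\mathfrak g_j)$ then satisfy the hypotheses of Lemma 1, with $m\kappa$ in place of $\kappa$.

Suppose that $\tilde y\in K_e$ and $\tilde y-y_c=O(\varepsilon^\mu)$. For $\delta\in\mathfrak g_e$ we have $\delta y_c=\delta(y_c-\tilde y)=O(\varepsilon^\mu)$. The denominator in (6) is a unit, so $\ell_c(\rho(\delta))=O(\eta^{m\mu})$. Lemma 1 with $k=3$ gives $\mu\le\kappa F_N$, which is (5).

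If the $f_i$ are independent, (4) and Lemma 2(b) give

$$\rho(\delta_i)=\varepsilon\,\partial A/\partial f_i+O(\varepsilon^2).$$

The three matrices $\partial A/\partial f_i$ form a basis of $\mathfrak{sl}_2(\mathbb C)$. By Nakayama's lemma we are in Case 1 with $\kappa=1$.

*Case 2: $L$ has rank at most 2.* Then $L$ is solvable. By Lie's theorem and the Newton–Puiseux theorem, its elements have a common eigenvector over some $\mathbb C((\eta))$. Choose $C\in SL_2(\mathbb C((\eta)))$ with this vector as first column, and put $X=YC$. Every $\delta\in\mathfrak d$ multiplies the first column of $X$ by a scalar.

If $X_{21}\ne0$, then $y_*=X_{11}/X_{21}$ is annihilated by $\mathfrak d$. Lemma 2(a), applied to each coefficient, gives $y_*\in K((\eta))$. By (3) and $\det X=1$,

$$\frac{X_{21}'}{X_{21}}=-\varepsilon\Big(f_2y_*+\frac{f_1}2\Big),\qquad \Big(\frac{X_{22}}{X_{21}}\Big)'=\frac{\varepsilon f_2}{X_{21}^2}.$$

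If $X_{21}=0$, we have instead $X_{11}'/X_{11}=\varepsilon f_1/2$ and $(X_{12}/X_{11})'=\varepsilon f_0/X_{11}^2$.

In either situation, two quadratures and the relation $\det X=1$ give all entries of $X$, and hence all the $y_c$. ∎

## 3. General solution

Let $f_0,f_1,f_2$ be continuous complex functions on $[x_0,x_1]$, and let $Y$ solve (3) with $Y(x_0)=I$. Put

$$E_1=\frac12\begin{pmatrix}0&-i\\-i&0\end{pmatrix},\quad E_2=\frac12\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad E_3=\frac12\begin{pmatrix}-i&0\\0&i\end{pmatrix},\quad E_{n+3}=E_n .$$

Then $[E_n,E_{n+1}]=E_{n+2}$ and $A=\omega_1E_1+\omega_2E_2+\omega_3E_3$, where

$$\omega_1=i(f_0-f_2),\qquad\omega_2=-(f_0+f_2),\qquad\omega_3=if_1 .$$

Define

$$\theta_1=\varepsilon\int_{x_0}^x\omega_1,\quad p_1=\varepsilon(\omega_2\cos\theta_1+\omega_3\sin\theta_1),\quad r_1=\varepsilon(\omega_3\cos\theta_1-\omega_2\sin\theta_1), \tag{7}$$

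and, for $n\ge1$,

$$\theta_{n+1}=\int_{x_0}^xp_n,\qquad p_{n+1}=r_n\cos\theta_{n+1},\qquad r_{n+1}=-r_n\sin\theta_{n+1}. \tag{8}$$

Each step uses one quadrature. Finally, set

$$G_N=e^{\theta_1E_1}e^{\theta_2E_2}\cdots e^{\theta_NE_N},\qquad e^{\theta E_n}=\cos\tfrac\theta2\,I+2\sin\tfrac\theta2\,E_n . \tag{9}$$

For real data, $\theta_n$ is real when $n\equiv2\pmod3$ and purely imaginary otherwise, and every factor in (9) is real.

The use of successive exponential substitutions goes back to Fer; see [7]. Up to signs, a single step (8) is the classical successor transformation of a Frenet curve, which Menninger [14] uses to generate explicitly solvable curves. Here it is iterated on an arbitrary equation, and what we need is its order and convergence. Matrix norms below are spectral norms.

**Theorem 2.** Put $s=3|\varepsilon|\int_{x_0}^{x_1}(|\omega_1|+|\omega_2|+|\omega_3|)$.

(i) If $s\le1$, then for every $N\ge1$ and $x\in[x_0,x_1]$,

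$$\|Y^{-1}G_N-I\|\le s^{F_N}. \tag{10}$$

In particular $G_N=Y+O(\varepsilon^{F_N})$. For $s<1$, the general solution of (2) is

$$y(x)=\lim_{N\to\infty}G_N(x)\cdot c,\qquad c=y(x_0)\in\mathbb C\cup\{\infty\}, \tag{11}$$

with uniform convergence on the Riemann sphere.

(ii) Suppose that $\varepsilon A$ is anti-Hermitian, as it is for a two-level quantum system. Then (11) holds for every value of $s$. There is an $N_0$ such that $\|G_N-Y\|\le2^{-F_{N-N_0}}$ for all $N>N_0$.

(iii) For arbitrary coefficients and arbitrary $\varepsilon$, divide $[x_0,x_1]$ into finitely many intervals on each of which $s\le\frac12$. Restart (7)–(9) on each interval and compose the resulting maps. The matrices so obtained converge uniformly to $Y$ with error $O(2^{-F_N})$. They give the general solution on all of $[x_0,x_1]$, poles included.

**Proof**: The commutation relations give

$$\begin{aligned}e^{-\theta E_n}E_{n+1}e^{\theta E_n}&=\cos\theta\,E_{n+1}-\sin\theta\,E_{n+2},\\ e^{-\theta E_n}E_{n+2}e^{\theta E_n}&=\sin\theta\,E_{n+1}+\cos\theta\,E_{n+2}.\end{aligned}$$

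If $Z'=BZ$, the substitution $Z=e^{\theta E_n}\tilde Z$ replaces $B$ by $e^{-\theta E_n}Be^{\theta E_n}-\theta'E_n$. In (7) and (8), $\theta_n'$ is chosen to remove the $E_n$-component. By induction, $Z_n=G_n^{-1}Y$ satisfies

$$Z_n'=B_nZ_n,\qquad B_n=p_nE_{n+1}+r_nE_{n+2},\qquad Z_n(x_0)=I. \tag{12}$$

(i) Let $P_n=\int_{x_0}^{x_1}|p_n|$ and $R_n=\int_{x_0}^{x_1}|r_n|$. For complex $\theta$ we have $|\cos\theta|\le\cosh|\theta|$ and $|\sin\theta|\le\sinh|\theta|$. Hence

$$P_1,R_1\le\tfrac s3\cosh\tfrac13\le\tfrac s2,\qquad P_{n+1}\le R_n\cosh P_n,\qquad R_{n+1}\le R_n\sinh P_n .$$

Now $\cosh\frac34<\frac32$, and $\sinh\frac{3t}4\le t$ for $0\le t\le1$. Induction therefore gives

$$P_n\le\tfrac34s^{F_n},\qquad R_n\le\tfrac12s^{F_{n+1}}. \tag{13}$$

Since $\|E_n\|=\frac12$, it follows that $\int\|B_N\|\le\frac58s^{F_N}$. The matrix $Z_N^{-1}=Y^{-1}G_N$ satisfies $(Z_N^{-1})'=-Z_N^{-1}B_N$. By Gronwall's inequality,

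$$\|Y^{-1}G_N-I\|\le\exp\big(\tfrac58s^{F_N}\big)-1\le s^{F_N}.$$

This is (10). Formula (11) follows because the Möbius action on the sphere is continuous.

(ii) Here the $\varepsilon\omega_k$ are real, so all $\theta_n,p_n,r_n$ are real. By (8), $p_{n+1}^2+r_{n+1}^2=r_n^2$. Thus $\sum_{n\ge2}p_n^2\le r_1^2$ pointwise, and the Cauchy–Schwarz inequality gives

$$\sum_{n\ge2}P_n^2\le(x_1-x_0)\int_{x_0}^{x_1}r_1^2<\infty .$$

Hence $P_n\to0$. Since $R_{n+1}\le R_nP_n$, also $R_n\to0$.

Choose $N_0$ with $P_{N_0+1}\le\frac38$ and $R_{N_0+1}\le\frac14$. The induction in (13) then applies with $s=\frac12$ and the indices shifted by $N_0$. The stated bound follows as in (i), because $Y$ is unitary.

(iii) The matrix $Y(x)$ is the ordered product of the fundamental matrices on the successive intervals. There are finitely many factors, each is bounded, and by (i) each is approximated with error $O(2^{-F_N})$. ∎

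The orders guaranteed by the three methods compare as follows.

| Quadratures $N$ | 12 | 18 | 24 |
|---|---|---|---|
| Fer, $2^{N/3}$ | 16 | 64 | 256 |
| Quasilinearization (one solution), $2^{N/2+1}-1$ | 127 | 1023 | 8191 |
| Formula (9) (all solutions), $F_N$ | 144 | 2584 | 46368 |

## 4. Intrinsic order

Combining the two preceding sections determines the intrinsic order of an individual equation.

**Theorem 3.** Every equation (2) satisfies $\nu_N\ge F_N$ for $N\ge1$. Equality holds for all $N\ge1$ if and only if $f_0,f_1,f_2$ are independent. For every equation that is not formally integrable,

$$\lim_{N\to\infty}\nu_N^{1/N}=\frac{1+\sqrt5}2 .$$

**Proof**: Carry out (7) and (8) in $U[[\varepsilon]]$, taking each primitive with the same order in $\varepsilon$ as its integrand. By induction, $p_n=O(\varepsilon^{F_n})$ and $r_n=O(\varepsilon^{F_{n+1}})$.

Put $t_n=e^{i\theta_n/2}$. Then $t_n'/t_n\in K((\varepsilon))(t_1,\dots,t_{n-1})$, and the entries of $G_N$ are rational in $t_1,\dots,t_N$. So they lie in an $N$-quadrature field.

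The differential equation in (12) shows that $G_N^{-1}Y\equiv C\pmod{\varepsilon^{F_N}}$ for a constant matrix $C\equiv I\pmod\varepsilon$. Thus $(G_NC)\cdot c$ approximates $y_c$ to order $F_N$, and $\nu_N\ge F_N$. Together with (5), this gives the limit.

(**Sufficiency**) If the $f_i$ are independent, Theorem 1 gives $\nu_N\le F_N$.

(**Necessity**) If they are not independent, two primitives over $K$ generate a field containing $g_0,g_1,g_2$. By (4), $\nu_2\ge2>F_2$. ∎

We next consider formulas intended for all coefficients at once. Here we allow arbitrary analytic operations, derivatives of the coefficients, and free functions of $x$ and $\varepsilon$.

Fix $r\ge0$ and write $J=(x,f_i^{(l)})$, where $0\le i\le2$ and $0\le l\le r$. Fix a value $J_0$ of $J$ with $x=x_0$. An *$N$-quadrature formula* is a system

$$\begin{aligned}q_n'&=\Phi_n(\varepsilon,J,q_1,\dots,q_{n-1}),\qquad q_n(x_0)=0\qquad(1\le n\le N),\\ \tilde y_c&=\Psi_c(\varepsilon,J,q_1,\dots,q_N),\end{aligned} \tag{14}$$

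where $\Phi_n$ and $\Psi_c$ are holomorphic near $\varepsilon=0$, $J=J_0$, $q=0$. Formula (9), the quasilinearization iterates, and the truncated Magnus, Wilcox and Fer expansions all have this form.

**Theorem 4.** Let $N\ge1$ and $1\le k\le3$. Suppose that (14) approximates the solution of (2) with $y(x_0)=c$ to order $\mu$ near $x_0$, for $k$ distinct values $c\in\mathbb C$ and for all polynomial coefficients with $J(x_0)=J_0$. Then

$$\mu\le F_{N+3-k}.$$

Thus the best order for the general solution is exactly $F_N$. Even for a single solution it is at most $F_{N+2}$.

**Proof**: We treat the highest derivatives of the coefficients as controls and use Lie brackets, as in nonlinear realization theory [15, 16]. On the space of $(J,q,Y)$, near $z_0=(J_0,0,I)$, consider the vector fields

$$D=\frac\partial{\partial x}+\sum_{i}\sum_{l<r}f_i^{(l+1)}\frac\partial{\partial f_i^{(l)}}+\sum_n\Phi_n\frac\partial{\partial q_n}+\sum_{a,b}(\varepsilon AY)_{ab}\frac\partial{\partial Y_{ab}},\qquad V_i=\frac\partial{\partial f_i^{(r)}} .$$

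Solutions of (3) and (14) are the trajectories of $D+\sum u_i(x)V_i$ with $u_i=f_i^{(r+1)}$. Let $\mathcal O=\mathbb C[[\varepsilon]]$, and let $\mathfrak g$ be the Lie algebra over $\mathcal O$ generated by $D,V_0,V_1,V_2$. Put $H_c=\Psi_c-Y\cdot c$.

*Step 1: $(WH_c)(z_0)\in\varepsilon^\mu\mathcal O$ for all $W\in\mathfrak g$.*

Fix $u^1,\dots,u^m\in\mathbb R^3$. Starting from $z_0$, apply these constant controls in turn for small times $\tau_1,\dots,\tau_m>0$. This control is an $L^1$-limit of uniformly bounded polynomials. For small total time and small $|\varepsilon|$, the corresponding trajectories stay in a compact subset of the domain of holomorphy and converge uniformly.

Along each polynomial trajectory, the coefficients of $\varepsilon^0,\dots,\varepsilon^{\mu-1}$ in $H_c$ are analytic in $x$ and vanish near $x_0$. They therefore vanish throughout. By Cauchy's formula they also vanish on the limiting trajectory.

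Differentiating once in each $\tau_l$ at zero gives

$$(D_{u^1}\cdots D_{u^m}H_c)(z_0)\in\varepsilon^\mu\mathcal O,\qquad D_u=D+\sum u_iV_i .$$

Every element of $\mathfrak g$ is an $\mathcal O$-linear combination of such products, which proves the claim.

*Step 2: a chain of subalgebras.*

The following properties hold for the generators and are preserved by brackets, so they hold for all $W\in\mathfrak g$:

- $W(J)$ depends only on $\varepsilon$ and $J$;
- $W(q_n)$ depends only on $\varepsilon,J,q_1,\dots,q_{n-1}$;
- $W(Y)=\xi_WY$, where $\xi_W$ is traceless and depends only on $\varepsilon$ and $J$.

Direct calculation gives

$$\xi_{[W,\tilde W]}=W\xi_{\tilde W}-\tilde W\xi_W-[\xi_W,\xi_{\tilde W}]. \tag{15}$$

Let $\mathfrak g_n$, for $0\le n\le N$, consist of the $W$ whose components along $J,q_1,\dots,q_n$ vanish at $z_0$. By (15), $\rho(W)=-\xi_W(z_0)$ is a Lie algebra homomorphism on the subalgebra $\mathfrak g_0$.

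The map $W\mapsto(Wq_n)(z_0)$ embeds $\mathfrak g_{n-1}/\mathfrak g_n$ in $\mathcal O$, so this quotient is cyclic.

If $W,\tilde W\in\mathfrak g_{n-1}$, the functions $\tilde W(J),\tilde Wq_1,\dots,\tilde Wq_n$ depend only on variables along which $W$ vanishes at $z_0$. The same holds with $W$ and $\tilde W$ exchanged. Hence $[W,\tilde W]\in\mathfrak g_n$.

*Step 3: conclusion.*

Bracket $V_i$ repeatedly with $D$. After $l\le r$ brackets, the result is $\partial/\partial f_i^{(r-l)}$ plus components along $q$. One further bracket after the $r$-th gives an element of $\mathfrak g_0$ with $\xi=\varepsilon\,\partial A/\partial f_i$. Therefore $\rho(\mathfrak g_0)\supset\varepsilon\,\mathfrak{sl}_2(\mathcal O)$, and the modules $L_n=\rho(\mathfrak g_n)$ satisfy Lemma 1 with $\eta=\varepsilon$ and $\kappa=1$.

For $W\in\mathfrak g_N$ we have $(W\Psi_c)(z_0)=0$, so $(WH_c)(z_0)=\ell_c(\rho(W))$. Step 1 and Lemma 1 now give $\mu\le F_{N+3-k}$. For $k=3$, this bound is attained by (9). ∎

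## 5. Concluding remark

Formulas (7)–(11) give the general solution of the Riccati equation with one quadrature per factor, and every truncation has the highest order possible for its number of quadratures.

Optimality here refers to the order in $\varepsilon$, and not to numerical running time. Also, formal integrability does not imply integrability at $\varepsilon=1$. For instance, polynomial coefficients always give a formally integrable equation over $\mathbb C(x)$, because every term of the perturbation series is a polynomial. Theorem 4 shows that no single formula (14) can exploit this for all polynomials.

The results carry over to second-order linear equations. For $u''+a(x)u'+b(x)u=0$, take $\varepsilon=1$ and $(f_0,f_1,f_2)=(-b,-a,-1)$. Then

$$\begin{pmatrix}u'\\u\end{pmatrix}=e^{-\frac12\int_{x_0}^xa}\;Y(x)\begin{pmatrix}u'(x_0)\\u(x_0)\end{pmatrix},$$

with $Y$ given by Theorem 2.

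For the spectral problem $u''=\varepsilon Q(x)u$, the function $y=u'/(u-xu')$ satisfies $y'=\varepsilon Q(1+xy)^2$. Suppose that $Q$ is rational with at least three simple poles. Then $Q,2xQ,x^2Q$ are independent over $\mathbb C(x)$, since a nonzero quadratic polynomial cannot cancel three residues. By Theorem 3, the best order in the spectral parameter attainable for the general solution $y$ with $N$ quadratures is exactly $F_N$.

## Appendix

**Proof of Lemma 1**: Say that a submodule $L\subset\Lambda$ has *type* $(a_1,a_2,a_3)$ if, for $d=1,2,3$, there is a direct summand $S_d$ of $\Lambda$ of rank $d$ with $\eta^{a_d}S_d\subset L$. We claim that

$$L_{j-1}\text{ has type }(a_1,a_2,a_3)\ \Longrightarrow\ L_j\text{ has type }(a_2,a_3,a_2+a_3). \tag{16}$$

Let $d\in\{2,3\}$, and consider the map $S_d\to L_{j-1}/L_j$ induced by multiplication by $\eta^{a_d}$. Its image is cyclic, because $\mathcal O$ is a principal ideal domain. Take a basis $v_1,\dots,v_d$ of $S_d$. Since $\mathcal O$ is local, the image of one basis vector, say $v_d$, generates the whole image.

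Hence there are $\lambda_i\in\mathcal O$ such that $v_i-\lambda_iv_d$ lies in the kernel for each $i<d$. These vectors span a direct summand $S$ of rank $d-1$ with $\eta^{a_d}S\subset L_j$. This gives the first two entries in (16).

For the third entry, complete a basis $v_1,v_2$ of $S_2$ to a basis $v_1,v_2,v_3$ of $\Lambda$. The brackets $[v_1,v_2]$, $[v_1,v_3]$, $[v_2,v_3]$ span $[\Lambda,\Lambda]=\Lambda$. Thus $[S_2,\Lambda]=\Lambda$, and

$$\eta^{a_2+a_3}\Lambda=[\eta^{a_2}S_2,\eta^{a_3}\Lambda]\subset[L_{j-1},L_{j-1}]\subset L_j .$$

This proves (16). Since $L_0$ has type $(\kappa,\kappa,\kappa)$, the module $L_N$ has type $(\kappa F_N,\kappa F_{N+1},\kappa F_{N+2})$.

In particular, $\eta^{\kappa F_{N+3-k}}S\subset L_N$ for a direct summand $S$ of rank $4-k$. Modulo $\eta$, the forms $\ell_{c_1},\dots,\ell_{c_k}$ are linearly independent by Vandermonde's determinant, so their common kernel has dimension $3-k$. Some $\ell_{c_i}$ therefore takes a unit value on $S$. This forces $\mu\le\kappa F_{N+3-k}$. ∎

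**Proof of Lemma 2**: Let $\mathcal E$ be a differential field between $K$ and $U$. We first show that any derivation $\delta:\mathcal E\to U$ that vanishes on $K$ and commutes with differentiation extends to an element of $\mathfrak d$.

By Zorn's lemma, we may assume that $\delta$ has no proper extension of this kind. If $\mathcal E\ne U$, the first generator $t$ of the tower of $U$ that lies outside $\mathcal E$ gives a Liouville step over $\mathcal E$.

If $t$ is algebraic over $\mathcal E$, then $\delta$ extends uniquely. Its commutator with differentiation is a derivation that vanishes on $\mathcal E$, and hence on $\mathcal E(t)$.

If $t$ is transcendental, define $\delta t$ to be a primitive of $\delta(t')$ when $t'\in\mathcal E$, and to be $t$ times a primitive of $\delta(t'/t)$ otherwise. The commutator then vanishes on $\mathcal E$ and on $t$. In both cases $\delta$ extends, a contradiction.

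(a) A primitive that is algebraic over a field with the same constants already lies in that field, as one sees by taking traces. So we may assume $z\in K(t_1,\dots,t_m)$, where each $t_j$ is a transcendental primitive over the preceding field and $m$ is minimal. If $m\ge1$, then $\partial/\partial t_m$ commutes with differentiation and does not annihilate $z$. It extends to an element of $\mathfrak d$, contrary to the hypothesis. Hence $z\in K$.

(b) Ostrowski's theorem [17] states that primitives of elements of $K$, in an extension with the same constants, are algebraically independent over $K$ unless a nontrivial constant linear combination of them lies in $K$. Hence $g_0,g_1,g_2$ are algebraically independent. The derivations $\partial/\partial g_i$ of $K(g_0,g_1,g_2)$ commute with differentiation and extend to the required $\delta_i$. ∎
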